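\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bd}{\mathbb{B}_d}
\newcommand{\dB}{\partial\mathbb{B}_d}
\newcommand{\BN}{B^N_\omega}
\newcommand{\HC}{\mathcal{C}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Mult}{\operatorname{Mult}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Comparison and cyclicity in weighted Besov spaces]{Comparison and cyclicity in weighted Besov spaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\BN$ be a radially weighted Besov space of order $N$ on the unit ball of $\C^d$, and let $[f]$ be the multiplier invariant subspace generated by $f$. Aleman, Perfekt, Richter, Sundberg and Sunkes proved that $\varphi^{N+k-1}\in[\psi^k]$ whenever $\varphi$ and $\psi$ are multipliers and $\varphi/\psi$ is bounded. We give a direct proof from the binomial theorem and the estimates of Taylor and Cauchy. It shows more: $[\psi^k]$ contains every $f\in\BN$ for which $f/\psi^{N+k-1}$ is bounded.

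We also give short proofs of their theorems on ratios of multipliers and on polynomials without zeros in the ball. For polynomials, a count of preimages replaces the explicit integral estimates. All the results apply to the Drury-Arveson space.
\end{abstract}

\maketitle

\section{Introduction}

By Beurling's theorem \cite{Beurling}, a function in the Hardy space of the disc is cyclic exactly when it is outer. Hence cyclicity passes from $f$ to any $g$ in the space with $|f|\le|g|$. Such a comparison principle is less evident when the norm involves derivatives. Brown and Shields \cite{BS} raised the question, and Richter and Sundberg \cite{RS} answered it for the Dirichlet space.

In several variables, Aleman, Perfekt, Richter, Sundberg and Sunkes \cite{APRSS} proved a comparison theorem for the multipliers of every radially weighted Besov space. They also showed that the invariant subspaces generated by the powers of a polynomial without zeros in the ball stabilize, with an explicit bound on the exponent. Datta and Richter \cite{DR} have since derived a weak$^*$ comparison principle from the results of \cite{APRSS}. Cyclic polynomials in the Dirichlet-type spaces of the ball were characterized by Kosi\'nski and Vavitsas \cite{KV} in two variables, and recently by Sampat \cite{Sampat} in all dimensions.

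Our aim is to prove these two theorems of \cite{APRSS} more simply, with the same exponents and for the same measures. We know of no earlier proofs in this generality other than the original ones. Those pass through the multiplier algebras of all the Besov spaces of lower order. Ours stay in the given space and need only elementary function theory.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:main} we state the theorems and compare the arguments with earlier ones. The proofs are in Section~\ref{sec:besov}, and Section~\ref{sec:pick} records the consequence for complete Pick spaces. Results of \cite{APRSS} are cited by their numbers in the arXiv version.

\section{Preliminaries}\label{sec:prelim}

Let $\Bd$ be the open unit ball of $\C^d$, let $\sigma$ be normalized surface measure on $\dB$, and let $R=\sum_j z_j\,\partial/\partial z_j$. For $0<r<1$ put $f_r(z)=f(rz)$. An \emph{admissible radial measure} has the form $d\omega(s\zeta)=d\mu(s)\,d\sigma(\zeta)$, where $\mu$ is a finite positive Borel measure on $[0,1]$ and $\mu((s,1])>0$ for all $s<1$. For $f\in\Hol(\Bd)$ we write
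$$\|f\|^2=\int_{[0,1]}\int_{\dB}|f(s\zeta)|^2\,d\sigma(\zeta)\,d\mu(s).$$
At $s=1$ the inner integral means its limit as $s\uparrow1$. Pointwise inequalities between moduli of analytic functions on $\Bd$ thus give the corresponding inequalities for $\|\cdot\|$.

For $N\in\N_0$, the \emph{radially weighted Besov space} $\BN$ consists of the $f\in\Hol(\Bd)$ with
$$\|f\|_{\BN}^2=\|f\|^2+\|R^Nf\|^2<\infty.$$
This norm is equivalent to the one used in \cite{APRSS}. Up to equivalent norms, the Drury-Arveson space $H^2_d$ is $B^{(d-1)/2}_\sigma$ for odd $d$ and $B^{d/2}_V$ for even $d$, where $V$ is volume measure.

Homogeneous polynomials of different degrees are orthogonal, and $R$ multiplies those of degree $n$ by $n$. So if an operator $T$ multiplies the homogeneous term of degree $n$ by a number $\tau_n$, and $a,b\ge0$, then
\begin{equation}\label{diag}
|\tau_n|\le a+bn^N\ \text{ for all }n\quad\Longrightarrow\quad\|Tf\|\le a\|f\|+b\|R^Nf\|.
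\end{equation}
In particular, $\|R^jf\|\le\|f\|+\|R^Nf\|$ for $0\le j\le N$. By the Leibniz rule, every function analytic near $\overline{\Bd}$ therefore belongs to the multiplier algebra $\Mult(\BN)$. Orthogonality also gives $\|f_r\|_{\BN}\le\|f\|_{\BN}$.

Point evaluations in $\Bd$ are continuous on $\BN$. Consequently multipliers are bounded functions, and a norm bounded family that converges pointwise converges weakly. We use the latter fact in this form:
\begin{equation}\label{weak}
\parbox{0.82\textwidth}{If $F\in\BN$ is the pointwise limit of a norm bounded family in a closed subspace, then $F$ lies in that subspace.}
\end{equation}

We denote by $[f]$ the closure of $\Mult(\BN)f$ in $\BN$, and call $f$ \emph{cyclic} if $[f]=\BN$. As in \cite{APRSS}, $\HC_n(\BN)$ is the set of nonzero multipliers $\varphi$ with $[\varphi^n]=[\varphi^{n+1}]$. These sets increase with $n$. A polynomial is \emph{stable} if it has no zeros in $\Bd$.

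\section{Statements of the main results}\label{sec:main}

Fix an admissible radial measure $\omega$. The second assertion of the following theorem is the comparison theorem \cite[Theorem~3.1]{APRSS}.

\begin{theorem}\label{comparison}
Let $N,k\ge1$ and $\psi\in\Mult(\BN)$. If $f\in\BN$ and $f/\psi^{N+k-1}\in H^\infty(\Bd)$, then $f\in[\psi^k]$.

In particular, if $\varphi\in\Mult(\BN)$ and $\varphi/\psi\in H^\infty(\Bd)$, then $\varphi^{N+k-1}\in[\psi^k]\subseteq[\psi]$.
\end{theorem}

The proof in \cite{APRSS} starts from the inclusions $\Mult(B^j_\omega)\subseteq\Mult(B^{j-1}_\omega)$, which rest on \cite{AHMR2}. It then describes multipliers through their radial derivatives, estimates the ratios $\varphi^{s+j}/\psi^s$ by induction on $j$, and ends with three lemmas about dilations.

We need neither the inclusions nor any estimate for ratios of multipliers. We dilate $f$, substitute $\psi_r=\psi+(\psi_r-\psi)$, and expand. Each term is either a multiple of $\psi^k$ or contains the factor $(\psi_r-\psi)^N$, and the terms of the second kind tend weakly to $0$. This also accounts for the exponent $N+k-1$. For $N=k=1$ the approximants are those of \cite[Lemma~5.9]{APRSS}.

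The next result is \cite[Theorem~3.2]{APRSS}. There it is the main step towards the comparison theorem. Here it is a by-product of the lemma that we use for polynomials.

\begin{theorem}\label{ratio}
Let $N\ge0$. If two multipliers $\varphi,\psi$ of $\BN$ have a bounded ratio $\varphi/\psi$, then $\varphi^{N+1}/\psi$ is a multiplier of $\BN$.
\end{theorem}

The theorem on polynomials is \cite[Theorem~3.5]{APRSS}.

\begin{theorem}\label{poly}
Let $p$ be a stable polynomial.

{\rm(a)} For every $N\ge0$ we have $p\in\HC_N(\BN)$.

{\rm(b)} If $N\ge1$ and $d\mu(s)=\rho(s)\,2s\,ds$ with $\rho\in L^\infty[0,1]$, then $p\in\HC_{N-1}(\BN)$.

Hence $p\in\HC_{(d-1)/2}(H^2_d)$ for odd $d$, and $p\in\HC_{d/2-1}(H^2_d)$ for even $d$.
\end{theorem}

We use the same approximants $p^{n+1}/p_r$ as \cite{APRSS}, where the method of \cite{KKRS} is followed. In \cite{APRSS}, part (b) requires a separate one-variable theorem, proved by computing the derivatives of $(1-z)^n/(1-rz)$ and estimating their area integrals. We obtain (b) from the same pointwise bound as (a), because a bounded rational function of bounded degree has a bounded Dirichlet integral. This last fact is classical, and bounded valence is used for a related purpose in \cite{KKRS}.

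Identity \eqref{cancel} below is an instance of the familiar vanishing of iterated commutators of a differential operator. Cao, He and Zhu \cite{CHZ} used an identity of this kind to show that reciprocals of multipliers bounded away from zero are multipliers. Lemma~\ref{lem:ratio} is a two-function relative of their formula and of its extensions in \cite{XYZZ}. The second bound in Lemma~\ref{lem:small} is an inequality of Gagliardo-Nirenberg type. We prove all of these directly.

\section{Radially weighted Besov spaces}\label{sec:besov}

In this section $r=e^{-t}$ with $0<t\le1$, and $C$ denotes constants that do not depend on $r$.

\subsection{Two lemmas about dilations}

\begin{lemma}\label{lem:small}
If $\psi\in\Mult(\BN)$ and $\ell\ge N\ge1$, then
$$\|(\psi_r-\psi)^\ell\|_{\BN}\le C\qquad\text{and}\qquad\|(\psi_r-\psi)^\ell\|\le Ct^N.$$
\end{lemma}

\begin{proof}
The first bound follows from
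\begin{equation}\label{binom}
(\psi_r-\psi)^\ell=\sum_{j=0}^\ell\binom{\ell}{j}(-\psi)^{\ell-j}(\psi^j)_r,
\end{equation}
since the powers of $\psi$ are multipliers and dilation is contractive.

For the second bound, put $Ef=f_r-\sum_{i<N}(-t)^iR^if/i!$. Taylor's theorem gives $|e^{-nt}-\sum_{i<N}(-nt)^i/i!|\le(nt)^N$, so $\|Ef\|\le t^N\|R^Nf\|$ by \eqref{diag}. For fixed $z$, the function $(\psi-\psi(z))^\ell$ vanishes to order at least $\ell$ at $z$. Expanding it, applying $R^i$ and evaluating at $z$, we get
\begin{equation}\label{cancel}
\sum_{j=0}^\ell\binom{\ell}{j}(-\psi)^{\ell-j}R^i(\psi^j)=0,\qquad 0\le i<N.
\end{equation}
Thus \eqref{binom} remains true with $E(\psi^j)$ in place of $(\psi^j)_r$, and
\[
\|(\psi_r-\psi)^\ell\|\le t^N\sum_{j=0}^\ell\binom{\ell}{j}\|\psi\|_\infty^{\ell-j}\,\|R^N(\psi^j)\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cauchy}
If $g\in H^\infty(\Bd)$ and $F\in\BN$, then
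$$\|g_rF\|_{\BN}\le C\|g\|_\infty\big(\|R^NF\|+t^{-N}\|F\|\big),$$
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
For $z\in\Bd$, the function $w\mapsto g(e^wz)$ is analytic in $\operatorname{Re}w<0$, and its $j$th derivative at $-t$ is $R^jg_r(z)$. Cauchy's estimate gives $|R^jg_r|\le j!\,t^{-j}\|g\|_\infty$. By the Leibniz rule,
$$\|R^N(g_rF)\|\le C\|g\|_\infty\sum_{j=0}^Nt^{-j}\|R^{N-j}F\|.$$
Now use \eqref{diag} with $t^{-j}n^{N-j}\le t^{-N}+n^N$, and note that $\|g_rF\|\le\|g\|_\infty\|F\|$.
\end{proof}

\subsection{The proof of Theorem \ref{comparison}}

Put $m=N+k-1$ and write $f=g\psi^m$ with $g\in H^\infty(\Bd)$. Then
$$f_r=g_r\psi_r^m=\sum_{j=0}^m\binom{m}{j}\psi^j\,g_r\,(\psi_r-\psi)^{m-j}.$$
The terms with $j\ge k$ belong to $[\psi^k]$, because $g_r$, $\psi_r$ and $\psi$ are multipliers. If $j<k$, then $m-j\ge N$, and the two lemmas show that $g_r(\psi_r-\psi)^{m-j}$ is bounded in $\BN$ uniformly in $r$. So the terms with $j<k$ are norm bounded, and they tend to $0$ pointwise as $r\to1$. Since $f_r$ is norm bounded and tends to $f$ pointwise, the same holds for the sum of the terms with $j\ge k$. By \eqref{weak}, $f\in[\psi^k]$.

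For the second assertion take $f=\varphi^m$.\qed

\subsection{A lemma about ratios and the proof of Theorem \ref{ratio}}

\begin{lemma}\label{lem:ratio}
Let $n\ge0$ and $f,\varphi,\psi\in\Hol(\Bd)$, with $\psi\not\equiv0$. If $|\psi|\le M$ and $|\varphi|\le M|\psi|$, then on $\Bd$
$$\Big|R^n\Big(f\,\frac{\varphi^{n+1}}{\psi}\Big)\Big|\le C\sum_{a+b\le n}|R^n(f\varphi^a\psi^b)|,$$
where $C$ depends only on $n$ and $M$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider a point $z$ with $\psi(z)\ne0$. Let $P(x,y)=\sum_{a+b\le n}c_{ab}x^ay^b$ be the Taylor polynomial of order $n$ of $x^{n+1}/y$ at $(\varphi(z),\psi(z))$. For $a+b\le n$, the derivative $\partial_x^a\partial_y^b(x^{n+1}/y)$ is a constant multiple of $(x/y)^{b+1}x^{n-a-b}$. Hence the $c_{ab}$ are bounded in terms of $n$ and $M$. The function $\varphi^{n+1}/\psi-P(\varphi,\psi)$ vanishes to order at least $n+1$ at $z$, and therefore
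\[
R^n\Big(f\,\frac{\varphi^{n+1}}{\psi}\Big)(z)=\sum_{a+b\le n}c_{ab}\,R^n(f\varphi^a\psi^b)(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
The function $\varphi^{N+1}/\psi$ is bounded. If $f\in\BN$, then each $f\varphi^a\psi^b$ is in $\BN$, so the lemma with $n=N$ gives $f\varphi^{N+1}/\psi\in\BN$.
\end{proof}

\subsection{The proof of Theorem \ref{poly}}

Let $m=\deg p$. For $\zeta\in\dB$ we have $p(\lambda\zeta)=p(0)\prod_{j=1}^m(1-a_j\lambda)$ with $|a_j|\le1$. Since $|1-w|\le2|1-rw|$ for $|w|\le1$, we obtain the well-known inequality $|p|\le2^m|p_r|$ on $\Bd$ (compare \cite{NGN}).

Let $n=N$ in case (a) and $n=N-1$ in case (b), and put
$$F=p^{n+1}/p_r,\qquad G=R^nF.$$
As $1/p_r$ is analytic near $\overline{\Bd}$, we have $F\in[p^{n+1}]$. Moreover $\|F\|_\infty\le C$, and $F\to p^n$ pointwise as $r\to1$. By \eqref{weak}, it is enough to prove that $\|R^NF\|\le C$.

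The polynomials $p^ap_r^b$ with $a+b\le n$ have degrees and coefficients bounded independently of $r$. Lemma~\ref{lem:ratio}, with $f=1$, $\varphi=p$ and $\psi=p_r$, therefore gives $\|G\|_\infty\le C$. This proves (a).

In case (b) we must bound $\|RG\|$. By the quotient rule, $G=Q/p_r^N$ for a polynomial $Q$ of degree at most $2Nm$. So each slice $G^\zeta(\lambda)=G(\lambda\zeta)$ is either constant or takes every value at most $2Nm$ times in the unit disc $\D$. Its Dirichlet integral is the area of its image counted with multiplicity, whence
$$\int_\D|(G^\zeta)'|^2\,\frac{dA}{\pi}\le2Nm\,\|G\|_\infty^2.$$
Since $RG(\lambda\zeta)=\lambda(G^\zeta)'(\lambda)$, the rotation invariance of $\sigma$ yields
$$\|RG\|^2=\int_{\dB}\int_\D|\lambda(G^\zeta)'(\lambda)|^2\rho(|\lambda|)\,\frac{dA(\lambda)}{\pi}\,d\sigma(\zeta)\le2Nm\,\|\rho\|_\infty\|G\|_\infty^2.$$
This proves (b). For $H^2_d$, apply (a) with $\omega=\sigma$ if $d$ is odd, and (b) with $\omega=V$ if $d$ is even.\qed

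\section{Complete Pick spaces}\label{sec:pick}

For completeness we recover \cite[Theorem~3.7]{APRSS}. The reduction to multipliers follows \cite[Section~6]{APRSS} and is not new.

The space $\BN$ is a \emph{complete Pick space} if, for some equivalent Hilbert space norm, its reproducing kernel is $1/(1-\langle b(z),b(z')\rangle)$, where $b$ maps $\Bd$ into the open unit ball of a Hilbert space and vanishes at a point $z_0$. The space $H^2_d$ is an example. We use the following factorization theorem \cite[Theorem~1.1]{AHMR1}: every function in such a space equals $a/(1-w)$, where $a$ and $w$ are multipliers, $w(z_0)=0$, and $w$ has multiplier norm at most $1$ with respect to the equivalent norm.

For such $w$ and $0<s<1$, the functions
$$\frac{1-w}{1-sw}=1-\frac{(1-s)w}{1-sw}$$
have multiplier norm at most $2$. They tend to $1$ pointwise as $s\to1$, since $|w|<1$ by the maximum principle. So \eqref{weak} gives
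\begin{equation}\label{denominator}
[(1-w)F]=[F],\qquad F\in\BN.
\end{equation}

\begin{corollary}
Let $N\ge1$, let $\BN$ be a complete Pick space, and let $f,g\in\BN$ with $f/g\in H^\infty(\Bd)$. Then $f\in[g]$ in each of the following cases:

{\rm(a)} $N=1$;

{\rm(b)} $f=u/v$, where $u\in\HC_1(\BN)$ and $v$ is a cyclic multiplier;

{\rm(c)} $f$ is cyclic.
\end{corollary}

\begin{proof}
Factor $g=a/(1-w)$ and $f=a_1/(1-w_1)$ as above, so that $[g]=[a]$ and $[f]=[a_1]$. If $u$ is a multiplier with $|u|\le C|f|$, then $|(1-w)^Nu^{N-1}f|\le C'|a|^N$. Theorem~\ref{comparison} and \eqref{denominator} give $u^{N-1}f\in[g]$. This proves (a).

In case (b) it follows that $u^N=vu^{N-1}f\in[g]$, and hence $u\in[u^N]\subseteq[g]$. As $v$ is cyclic, $a_1\in[a_1v]=[(1-w_1)u]\subseteq[g]$, and so $f\in[g]$. In case (c), both $a_1$ and $1-w_1$ are cyclic by \eqref{denominator}, and (b) applies.
\end{proof}

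\end{document}
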